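\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ms}{\mathbb{M}}
\newcommand{\Ts}{\mathbb{T}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\xhat}{\widehat{x}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\KL}[2]{\mathrm{KL}(#1\,\|\,#2)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}

\title{Sample-Optimal Convex Programs for \\ Every Structured Sparsity Model}
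\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A signal that lies in one of $L$ known subspaces of dimension $k$ can be recovered from $O(k+\log L)$ random linear measurements. Model-based compressive sensing attains this bound with non-convex decoders. Convex programs attain it for plain sparsity and several related models. For other models the natural convex relaxations provably need polynomially more measurements, which raises the question of whether convexity itself has a price.

We show that it does not. For \emph{every} finite union of subspaces there is a norm, depending only on the model, whose minimization robustly recovers any given signal in the model from $O(k+\log L)$ Gaussian measurements. The norm is obtained from optimal transport and a minimax argument. For every structured sparsity model we round it to a polyhedral norm that recovers all signals simultaneously. We also prove a matching lower bound for each such model, valid for all measurement matrices and all decoders. The method extends to simultaneously sparse and low-rank matrices.

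The general norms need not be efficiently computable. For tree sparsity and the Constrained Earth Mover Distance (CEMD) model, we show that one explicit second-order cone program attains the model-based measurement bound, with no projection oracle.
\end{abstract}

\section{Introduction}

In robust sparse recovery we observe $y=Ax+e$, where $A$ is an $m\times n$ matrix and $\norm{e}_2\le\nu$, and we want an estimate $\xhat$ with
\begin{equation}\label{eq:robust}
\norm{\xhat-x}_2\le C\nu .
\end{equation}
If $x$ is $k$-sparse, then $m=O(k\log(en/k))$ Gaussian measurements suffice, and the decoder can be the convex program
\begin{equation}\label{eq:program}
\xhat\in\argmin_z\ \{f(z) : \norm{Az-y}_2\le\nu\}
\end{equation}
with $f$ the $\ell_1$-norm~\cite{CRT}.

Fewer measurements are needed when the support of $x$ is known to lie in a family $\Ms$ of sets of size at most $k$. The basic bound of model-based compressive sensing~\cite{BCDH,BD} is
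\begin{equation}\label{eq:count}
m=O(k+\log|\Ms|),
\end{equation}
which is $O(k)$ for models such as rooted subtrees. The decoders behind this bound are not convex: they repeatedly project onto the model. Hegde, Indyk, and Schmidt~\cite{HIS} showed that two approximate projections can replace the exact one, and thereby brought many more models within reach.

A second line of work keeps the program~\eqref{eq:program} and adapts the regularizer $f$ to the model~\cite{BJMO,CRPW}. This reaches~\eqref{eq:count} for some models, but it also has well-known failures. Total variation minimization needs order $\sqrt{kn}$ measurements for some signals with $k$ jumps~\cite{CX}, although these signals lie in $\binom{n-1}{k}$ subspaces of dimension $k+1$. For matrices that are both sparse and of low rank, no combination of the usual norms does essentially better than the best one alone~\cite{OJFEH}. Each of these results concerns a particular family of regularizers. They leave open the basic question:
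\begin{quote}
\emph{How many measurements does a given model need, and can a convex program always achieve that number?}
\end{quote}

\subsection{Summary of Our Results}

We answer both parts for all structured sparsity models. A \emph{Gaussian matrix} is an $m\times n$ matrix with independent $N(0,1/m)$ entries.

\begin{theorem}[Signal recovery]\label{thm:main}
Let $\Ms$ be any family of subsets of $[n]$, let $k\ge1$ be the size of its largest member, and put $\ell=k+\log|\Ms|$. There is a polyhedral norm $f$, depending only on $\Ms$ and $n$, with the following property. If $A$ is a Gaussian matrix with $m\ge C(\ell+t)$ rows, then with probability at least $1-e^{-t}$, for all $x\in\R^n$, all $\nu\ge0$, and all $e$ with $\norm{e}_2\le\nu$, every solution of~\eqref{eq:program} satisfies
\[
\norm{\xhat-x}_2\le 6\nu+C\sqrt{\frac{\log 2n}{\ell}}\ \min_{\Omega\in\Ms}\norm{x-x_\Omega}_1 .
\]
Here $C$ is an absolute constant.
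\end{theorem}

Theorem~\ref{thm:lower} shows that, for every $\Ms$, order $\ell$ measurements are necessary for any normalized matrix and any decoder. Thus the counting bound~\eqref{eq:count} is the true sample complexity of each structured sparsity model, and norm minimization attains it.

Theorem~\ref{thm:main} is derived from a result on arbitrary unions of subspaces (Theorem~\ref{thm:union}), which makes no assumption on the angles or intersections between them. We also extend that result to unions of certain curved sets (Theorem~\ref{thm:curved}). In this generality the guarantee~\eqref{eq:robust} holds with high probability for each fixed signal. For each of the following models we obtain a norm that needs the stated number of Gaussian measurements.
\begin{center}
\begin{tabular}{ll}
\hline
Model & Measurements\\
\hline
Any union of $L$ subspaces of dimension $k$ & $O(k+\log L)$\\
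$k$-sparse in any dictionary of $N$ atoms, however coherent & $O(k\log(eN/k))$\\
Piecewise constant with $k$ jumps & $O(k\log(en/k))$\\
$N\times N$ matrices of rank $r$ with $b$ nonzero rows and columns & $O(rb+b\log(eN/b))$\\
\hline
\end{tabular}
\end{center}

These are theorems about sample complexity, and we do not claim that the norms can be evaluated in polynomial time. They show that any remaining obstacle to sample-optimal convex recovery in these models is computational. For tree sparsity and for the CEMD model studied in~\cite{HIS} there is no such obstacle: Theorem~\ref{thm:tree} gives an explicit convex program of polynomial size.

\subsection{Paper Outline}

Section~\ref{sec:prelims} collects definitions and standard facts.

\paragraph{A negative result.} Section~\ref{sec:lower} proves that no structured sparsity model can beat the counting bound. The point is that the number of supports is controlled by a packing number at a single scale.

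\paragraph{A norm for every union of subspaces.} Section~\ref{sec:union} contains the main construction. Recovery of $x$ succeeds when the subdifferential $\partial f(x)$ is close to a typical Gaussian vector. Given a prior on finitely many signals, optimal transport cuts Gaussian space into convex cells, one per signal, which lie in the subdifferentials of a single convex function. The cells can have arbitrarily small measure. However, the cells of signals from one subspace have non-overlapping projections onto that subspace. This forces them, on average, to be large in the orthogonal directions. A minimax argument then removes the prior.

\paragraph{Uniform recovery via rounding.} In Section~\ref{sec:uniform} we replace the dual ball by the convex hull of its integer points. Only $e^{O(\ell)}$ fibers of the ball then matter, and a union bound proves Theorem~\ref{thm:main}.

\paragraph{Sparse and low-rank matrices.} Section~\ref{sec:curved} adapts the construction to unions of sets that are not subspaces.

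\paragraph{The CEMD model.} Section~\ref{sec:cemd} analyzes an explicit norm for tree models and embeds the CEMD model into a tree model.

\subsection{Prior Work}

Gaussian widths and distances to subdifferentials are the standard tools for analyzing~\eqref{eq:program} once $f$ is given~\cite{CRPW,ALMT}. The closest precursor of our construction is due to Chandrasekaran, Recht, Parrilo, and Willsky~\cite{CRPW}. They observed that the $L$ normal cones of a vertex-transitive polytope each have measure $1/L$, so that $O(\log L)$ measurements recover a vertex. We use optimal transport to create cells of prescribed measure without symmetry, and we handle a continuum of signals.

The general recipe in~\cite{CRPW} is an atomic norm. Taking all unit vectors of the model as atoms does not prove our theorems. For $k$-sparse vectors this choice gives the $k$-support norm~\cite{AFS}. At a nonzero $x$ with fewer than $k$ nonzero entries its only subgradient is $x/\norm{x}_2$, so exact recovery fails almost surely for every $m<n$.

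Good regularizers are known for block and group sparsity~\cite{EM,RRN}, and many other structured norms have been proposed~\cite{BJMO}. Traonmilin, Gribonval, and Vaiter~\cite{TGV} study which convex regularizer is best for a given model. To our knowledge, no earlier result shows that some regularizer always attains~\eqref{eq:count}. For sparse and low-rank matrices, Oymak et al.~\cite{OJFEH} proved that combinations of the usual norms need order $\min(b^2,rN)$ measurements in the worst case. Richard, Obozinski, and Vert~\cite{ROV} gave an atomic norm that does better on rank-one matrices, with a bound that depends on how flat the factors are. Non-convex decoders for this model are studied in~\cite{FGJR}.

Lower bounds are known for particular models, notably plain sparsity~\cite{DIPW}. Ours combines the usual volume argument with an inequality of Barvinok and Samorodnitsky~\cite{BS}. The norm in Section~\ref{sec:cemd} belongs to families introduced by Obozinski and Bach~\cite{OB} and by Micchelli, Morales, and Pontil~\cite{MMP}; our contribution there is its analysis under the model-RIP.

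\section{Preliminaries}\label{sec:prelims}

Logarithms are natural, and $c,C$ denote positive absolute constants that may change between occurrences. We write $x_\Omega$ for $x$ with the entries outside $\Omega$ set to zero, $\R^\Omega$ for the vectors supported in $\Omega$, and $P_V$ for the orthogonal projection onto $V$. The vector $g$ is standard Gaussian in $\R^n$ with law $\gamma$, and $\gamma_V$ is the standard Gaussian measure on a subspace $V$. All distances are Euclidean.

\begin{definition}[Structured sparsity model and model-RIP~\cite{BCDH}]
A family $\Ms$ of subsets of $[n]$ defines the model $\Mm=\bigcup_{\Omega\in\Ms}\R^\Omega$. A matrix $A$ has the $(\delta,\Ms)$-model-RIP if $\bigl|\norm{Ax}_2^2-\norm{x}_2^2\bigr|\le\delta\norm{x}_2^2$ for all $x\in\Mm$.
\end{definition}

\begin{fact}[\cite{BD,BCDH}]\label{fact:rip}
Fix $\delta\in(0,1)$. If the sets in $\Ms$ have size at most $k$, then $O(k+\log|\Ms|+t)$ rows suffice for a Gaussian matrix to have the $(\delta,\Ms)$-model-RIP with probability at least $1-e^{-t}$.
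\end{fact}

Convex functions may take the value $+\infty$. We measure the quality of a regularizer as follows.

\begin{definition}[Cost]
The cost of a convex function $f$ at $x$ is $\Delta(f,x)=\E\dist(g,\partial f(x))^2$. It is $+\infty$ if $\partial f(x)$ is empty.
\end{definition}

Averaging subgradients shows that the cost is convex in $f$: for $0<\lambda<1$,
\begin{equation}\label{eq:convex}
\Delta(\lambda f_1+(1-\lambda)f_2,x)\le\lambda\Delta(f_1,x)+(1-\lambda)\Delta(f_2,x).
\end{equation}
The Gaussian width of a set $H$ of unit vectors is $\omega(H)=\E\sup_{u\in H}\ip{g}{u}$.

\begin{fact}[Gordon~\cite{Gordon}; see~\cite{CRPW}]\label{fact:gordon}
With probability at least $1-e^{-t}$, a Gaussian matrix satisfies
\[
\inf_{u\in H}\norm{Au}_2\ge\bigl(\sqrt{m-1}-\omega(H)-\sqrt{2t}\bigr)/\sqrt m .
\]
The right side is at least $1/3$ if $m\ge2+4(\omega(H)+\sqrt{2t})^2$.
\end{fact}

\begin{fact}[Gaussian concentration~\cite{BLM}]\label{fact:conc}
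If $\rho$ is $1$-Lipschitz, then $\Pr[\rho(g)>\E\rho(g)+t]\le e^{-t^2/2}$. If $\rho_1,\dots,\rho_N$ are $1$-Lipschitz, then $\E\max_i\rho_i(g)\le\max_i\E\rho_i(g)+\sqrt{2\log N}$.
\end{fact}

\begin{fact}[Talagrand~\cite{Talagrand}]\label{fact:t2}
For every probability measure $\mu$ on a subspace $V$, there is a coupling of $s\sim\mu$ and $s'\sim\gamma_V$ with $\E\norm{s-s'}_2^2\le2\,\KL{\mu}{\gamma_V}$, where $\mathrm{KL}$ is relative entropy.
\end{fact}

\begin{fact}[Semi-discrete optimal transport~\cite{AHA,Brenier}]\label{fact:cells}
Let $\mu$ be a probability measure on $\R^n$ with a density and finite second moment. Let $X\subset\R^n$ be finite, and let $\pi$ be a positive probability vector on $X$. There are numbers $c_x$ such that the cells
\[
C_x=\{s:\ip{s}{x}-c_x\ge\ip{s}{x'}-c_{x'}\text{ for all }x'\in X\}
\]
satisfy $\mu(C_x)=\pi_x$ for all $x\in X$.
\end{fact}

One obtains the $c_x$ by minimizing $\E_{s\sim\mu}\max_x(\ip{s}{x}-c_x)+\sum_x\pi_xc_x$. We call the convex conjugate $f$ of $s\mapsto\max_x(\ip{s}{x}-c_x)$ the \emph{potential} of these cells. It satisfies $C_x\subseteq\partial f(x)$ for all $x\in X$.

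\section{A Negative Result}\label{sec:lower}

One might expect~\eqref{eq:count} to be wasteful when the supports in $\Ms$ overlap heavily. We show that it never is. The matrix must be normalized, because scaling it up makes~\eqref{eq:robust} easier to satisfy.

\begin{theorem}[Lower bound for every model]\label{thm:lower}
Let $\Ms$ have largest member of size $k\ge1$. Let $A$ be any random $m\times n$ matrix with $\E\norm{Ax}_2^2\le\norm{x}_2^2$ for all $x\in\Mm$. Suppose that a decoder $\xhat=\xhat(A,y,\nu)$ has the following property: for each $x\in\Mm$ and $\nu>0$, with probability at least $3/4$, we have $\norm{\xhat-x}_2\le C_0\nu$ for all $e$ with $\norm{e}_2\le\nu$. Then
\[
m\ge\frac{c\,(k+\log|\Ms|)}{\log(1+8C_0)} .
\]
\end{theorem}

Let $\Net$ be a maximal subset of $\{x\in\Mm:\norm{x}_2\le1\}$ with pairwise distances greater than $1/2$. We choose it to contain $0$ and two opposite unit vectors, so $|\Net|\ge3$.

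\begin{lemma}\label{lem:packing}
We have $k+\log|\Ms|\le C\log|\Net|$.
\end{lemma}\begin{proof}
Balls of radius $1/2$ around $\Net$ cover a $k$-dimensional unit ball, so $|\Net|\ge2^k$.

Let $\xi_1,\dots,\xi_n$ be independent with $\Pr[\xi_i>t]=1/(1+e^t)$ for $t\in\R$. The inequality of~\cite{BS} states that
\begin{equation}\label{eq:bs}
\log|\Ms|\le\E\max_{\Omega\in\Ms}\sum_{i\in\Omega}\xi_i .
\end{equation}
It follows by induction on $n$: split $\Ms$ according to whether $n\in\Omega$, apply Jensen's inequality conditionally on $\xi_n$, and use $\E\max(a,b+\xi_n)=\log(e^a+e^b)$.

Put $v_i=\sqrt{\max(\xi_i,0)}$ and $Y=\max_{\Omega\in\Ms}\norm{v_\Omega}_2$. Then~\eqref{eq:bs} gives $\log|\Ms|\le\E Y^2$. Choose $\Omega\in\Ms$ and a unit vector $x\in\R^\Omega$ with $\ip{x}{v}=Y$, and choose $z\in\Net$ with $\norm{x-z}_2\le1/2$. Writing $|z|$ for the entrywise absolute value, we get
\[
Y=\ip{z}{v_\Omega}+\ip{x-z}{v_\Omega}\le\ip{|z|}{v}+Y/2 .
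\]
Hence $Y\le2\max_{z\in\Net}\ip{|z|}{v}$. The $v_i$ are independent, and $\Pr[v_i>t]\le e^{-t^2}$. Since $z$ is $k$-sparse with $\norm{z}_2\le1$, the variable $\ip{|z|}{v}$ has mean at most $\sqrt k$, and it is sub-Gaussian around its mean with an absolute constant. Therefore $\E Y^2\le C(k+\log|\Net|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Set $\nu=1/(4C_0)$. By Markov's inequality and averaging, there is one matrix $A$ for which at least half of the points $x\in\Net$ satisfy both the recovery guarantee and $\norm{Ax}_2\le2$. The balls of radius $\nu$ around their images are disjoint, since a common point of two balls would give $\norm{x-x'}_2\le2C_0\nu=1/2$. Comparing volumes yields $|\Net|/2\le(1+8C_0)^m$. Now use $|\Net|\ge3$ and Lemma~\ref{lem:packing}.
\end{proof}

\section{A Norm for Every Union of Subspaces}\label{sec:union}

Our central result allows subspaces of different dimensions and different weights.

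\begin{theorem}[Convex regularizers for unions of subspaces]\label{thm:union}
Let $V_1,\dots,V_L$ be subspaces of $\R^n$, let $p_1,\dots,p_L>0$ have sum at most $1$, and let $\eps>0$. Put
\[
d_j=2(1+\eps)\log\frac1{p_j}+\Bigl(1+(1+\eps)\log\bigl(1+\tfrac1\eps\bigr)\Bigr)\dim V_j .
\]
There is a norm $f$ on $\R^n$ such that $\Delta(f,x)\le d_j+1$ for all $j$ and all $x\in V_j$.
\end{theorem}

For $\eps=1$ we have $d_j\le4\log(1/p_j)+3\dim V_j$. We first prove the bound on average over a prior, and then remove the prior.

\subsection{The Average Case}

The first lemma bounds the distance from $g$ to a cell, with no charge for the cell being thin along a low-dimensional subspace.

\begin{lemma}\label{lem:cell}
Let $D$ be a closed set with $\gamma(D)>0$, and let $V$ be a subspace of dimension $k$. Let $s$ have law $\gamma$ conditioned on $D$, let $\mu_V$ be the law of $P_Vs$, and put
\[
I=\log\frac1{\gamma(D)}-\KL{\mu_V}{\gamma_V}.
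\]
Then $I\ge0$, and $\E\dist(g,D)^2\le k+\E\norm{P_Vs}_2^2+2I$.
\end{lemma}
\begin{proof}
The law of $s$ has relative entropy $\log(1/\gamma(D))$ with respect to $\gamma=\gamma_V\otimes\gamma_{V^\perp}$. Relative entropy with respect to a product measure is at least the sum of the relative entropies of the marginals. So the law $\mu_\perp$ of $P_{V^\perp}s$ satisfies $0\le\KL{\mu_\perp}{\gamma_{V^\perp}}\le I$.

Couple $P_{V^\perp}g$ with $P_{V^\perp}s$ as in Fact~\ref{fact:t2}, and draw $P_Vg$ independently of everything else. Then $\E\norm{g-s}_2^2\le k+\E\norm{P_Vs}_2^2+2I$, and $s\in D$.
\end{proof}

\begin{lemma}\label{lem:average}
Let $X$ be a finite set of points with labels $j(x)$ such that $x\in V_{j(x)}$. For every positive probability vector $\pi$ on $X$, there is a convex function $f$ with
\begin{equation}\label{eq:average}
\sum_{x\in X}\pi_x\bigl(\Delta(f,x)-d_{j(x)}\bigr)\le0 .
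\end{equation}
\end{lemma}
\begin{proof}
Take cells with $\gamma(C_x)=\pi_x$ from Fact~\ref{fact:cells}, and let $f$ be their potential. Let $\gamma'_V$ be the centered Gaussian measure on $V$ with variance $1+1/\eps$ in every direction. For $x\in X$ and $V=V_{j(x)}$, define
\[
q_x=\gamma'_V(P_VC_x).
\]

Let $x\ne x'$ have the same label, with subspace $V$. We have $\ip{s}{x-x'}\ge c_x-c_{x'}$ on $C_x$, and the reverse inequality on $C_{x'}$. Since $x-x'\in V$, these inequalities depend only on $P_Vs$. So a hyperplane of $V$ separates $P_VC_x$ from $P_VC_{x'}$. It follows that
\begin{equation}\label{eq:disjoint}
\sum_{x:\,j(x)=j}q_x\le1\qquad\text{for every }j .
\end{equation}

Now fix $x$ and apply Lemma~\ref{lem:cell} with $D=C_x$ and $V=V_{j(x)}$. The measure $\mu_V$ is carried by $P_VC_x$, so $\KL{\mu_V}{\gamma'_V}\ge\log(1/q_x)$. Also,
\[
\log\frac{d\gamma'_V}{d\gamma_V}(a)=\frac{\norm{a}_2^2}{2(1+\eps)}-\frac k2\log\bigl(1+\tfrac1\eps\bigr).
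\]
Integrating this identity against $\mu_V$ gives
\[
\KL{\mu_V}{\gamma_V}\ge\log\frac1{q_x}+\frac{\E\norm{P_Vs}_2^2}{2(1+\eps)}-\frac k2\log\bigl(1+\tfrac1\eps\bigr).
\]
Because $I\ge0$, we obtain
\[
\E\norm{P_Vs}_2^2+2I\le\E\norm{P_Vs}_2^2+2(1+\eps)I
\le2(1+\eps)\log\frac{q_x}{\pi_x}+(1+\eps)k\log\bigl(1+\tfrac1\eps\bigr).
\]
Since $C_x\subseteq\partial f(x)$, this shows that
\[
\Delta(f,x)-d_{j(x)}\le2(1+\eps)\log\frac{p_{j(x)}q_x}{\pi_x}.
\]
Finally, Jensen's inequality and~\eqref{eq:disjoint} give
\[
\sum_x\pi_x\log\frac{p_{j(x)}q_x}{\pi_x}\le\log\sum_xp_{j(x)}q_x\le0 .\qedhere
\]
\end{proof}

\subsection{From the Average Case to a Single Norm}

The bound~\eqref{eq:average} does not depend on $|X|$, so we can pass to the whole model. We state this step for \emph{symmetric cones}, meaning sets closed under multiplication by real scalars, because we use it again in Section~\ref{sec:curved}.

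\begin{lemma}\label{lem:minimax}
Let $\Sigma_1,\dots,\Sigma_L$ be symmetric cones, and let $d_1,\dots,d_L\ge0$. Suppose that, for every finite set $X$ with labels satisfying $x\in\Sigma_{j(x)}$ and every positive probability vector $\pi$ on $X$, some convex function satisfies~\eqref{eq:average}. Then there is a norm $f$ with $\Delta(f,x)\le d_j+1$ for all $j$ and all $x\in\Sigma_j$.
\end{lemma}
\begin{proof}
Put $d(x)=\min\{d_j:x\in\Sigma_j\}$, and always label $x$ by an index that attains this minimum.

\emph{Step 1: Finite sets.} Fix a finite set $X$. Let $U\subseteq\R^X$ consist of the vectors $v$ for which some convex $f$ has $\Delta(f,x)\le v_x$ for all $x\in X$. The set $U$ is nonempty and closed upwards, and it is convex by~\eqref{eq:convex}.

Suppose that $(d(x))_{x\in X}$ is not in the closure of $U$. By separation, some probability vector $\pi$ satisfies $\inf_{v\in U}\sum_x\pi_xv_x>\sum_x\pi_xd(x)$. All vectors in $U$ are nonnegative, so this strict inequality survives if we slightly increase every $\pi_x$ and renormalize. This contradicts the hypothesis. Hence some convex $f$ has $\Delta(f,x)\le d(x)+1/4$ on $X$.

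\emph{Step 2: A Lipschitz bound independent of $X$.} Let $d_*=1+\max_jd_j$. For $x\in X$, let $s(g)$ be the projection of $g$ onto $\partial f(x)$, and let $\bar s=\E s(g)\in\partial f(x)$. Then $\norm{\bar s}_2=\norm{\E(s(g)-g)}_2\le\sqrt{d_*}$. Projections are nonexpansive, so $\norm{s(g)}_2\le\norm{g}_2+2\sqrt{d_*}$.

Replace $s(g)$ by $\bar s$ whenever $\norm{g}_2>R-2\sqrt{d_*}$. For $R$ large enough in terms of $n$ and $d_*$ only, the resulting subgradient has norm at most $R$, and its mean squared distance to $g$ has grown by at most $1/4$. The function $\tilde f(z)=\inf_u\{f(u)+R\norm{z-u}_2\}$ is finite, convex, and $R$-Lipschitz. Moreover, $\partial\tilde f(x)$ contains every element of $\partial f(x)$ of norm at most $R$. Thus $\Delta(\tilde f,x)\le d(x)+1/2$ on $X$. After subtracting a constant, $\tilde f(0)=0$.

\emph{Step 3: The whole model.} Suppose that convex $R$-Lipschitz functions $f_i$ converge pointwise to $f$, and that $x_i\to x$. Every limit point of a sequence $s_i\in\partial f_i(x_i)$ lies in $\partial f(x)$. By Fatou's lemma,
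\begin{equation}\label{eq:lsc}
\Delta(f,x)\le\liminf_i\Delta(f_i,x_i).
\end{equation}
Choose increasing finite sets $X_i$ whose union contains a dense subset of each $\Sigma_j$, and let $f_i$ be given by Step~2. By the Arzel\`a--Ascoli theorem, a subsequence converges to a convex $R$-Lipschitz function $f$ with $f(0)=0$. By~\eqref{eq:lsc}, we have $\Delta(f,x)\le d_j+1/2$ on all of $\Sigma_j$.

\emph{Step 4: A norm.} The function $z\mapsto f(tz)/t$ has subdifferential $\partial f(tx)$ at $x$, so it obeys the same cost bounds. As $t\to\infty$, these functions increase to a finite, convex, positively homogeneous function $f_\infty$. It obeys the bounds by~\eqref{eq:lsc}. By symmetry and~\eqref{eq:convex}, so does the seminorm $(f_\infty(z)+f_\infty(-z))/2$. Adding $\eta\norm{z}_2$ makes it a norm and increases $\sqrt\Delta$ by at most $\eta$. We take $\eta>0$ small.
\end{proof}

Lemmas~\ref{lem:average} and~\ref{lem:minimax} together prove Theorem~\ref{thm:union}.

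\subsection{Recovery and Denoising}

The following consequences use standard arguments~\cite{CRPW,ALMT}. Let $f$ be the norm from Theorem~\ref{thm:union}.

\begin{corollary}\label{cor:recovery}
Fix $x\in V_j$, and let $A$ be Gaussian with $m\ge2+4(\sqrt{d_j+1}+\sqrt{2t})^2$. With probability at least $1-e^{-t}$, for all $\nu$ and all $e$ with $\norm{e}_2\le\nu$, every solution of~\eqref{eq:program} satisfies $\norm{\xhat-x}_2\le6\nu$.
\end{corollary}
\begin{proof}
Let $H$ be the set of unit vectors $u$ with $\ip{s}{u}\le0$ for all $s\in\partial f(x)$. For such $u$ and $s$ we have $\ip{g}{u}\le\norm{g-s}_2$, so $\omega(H)\le\sqrt{\Delta(f,x)}$. Since $f(\xhat)\le f(x)$, a nonzero error $\xhat-x$ is a positive multiple of an element of $H$. Fact~\ref{fact:gordon} gives $\norm{\xhat-x}_2\le3\norm{A(\xhat-x)}_2\le6\nu$.
\end{proof}

\begin{corollary}\label{cor:denoise}
For any $x\in\R^n$ and $\sigma>0$, let $\xhat=\argmin_z\{\frac12\norm{x+\sigma g-z}_2^2+\sigma f(z)\}$. Then
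\[
\E\norm{\xhat-x}_2^2\le\min_j\bigl\{\dist(x,V_j)^2+\sigma^2(d_j+1)\bigr\}.
\]
\end{corollary}
\begin{proof}
Let $v=P_{V_j}x$ and $s\in\partial f(v)$. We have $g+(x-\xhat)/\sigma\in\partial f(\xhat)$, so monotonicity of $\partial f$ gives $\ip{\xhat-x}{\xhat-v}\le\sigma\ip{g-s}{\xhat-v}$. Twice the left side equals $\norm{\xhat-x}_2^2+\norm{\xhat-v}_2^2-\norm{v-x}_2^2$. Hence $\norm{\xhat-x}_2^2\le\norm{v-x}_2^2+\sigma^2\norm{g-s}_2^2$. Minimize over $s$ and take expectations.
\end{proof}

Thus least squares with a single norm penalty satisfies a model-selection oracle inequality with leading constant one, of the kind known for exponential weighting~\cite{LB}. The corollary also shows that the factor $2$ in $d_j$ cannot be lowered, because the minimax risk for $1$-sparse vectors is $(2+o(1))\sigma^2\log n$~\cite{Johnstone}.

\section{Uniform Recovery via Rounding}\label{sec:uniform}

Corollary~\ref{cor:recovery} concerns one signal at a time. The set $\partial f(x)$ may vary discontinuously with $x$, so a net argument does not give exact recovery of all signals. For structured sparsity models we get around this by rounding the dual ball.

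\begin{lemma}\label{lem:uniform}
Let $\Ms$ and $k$ be as in Theorem~\ref{thm:main}, and put $d=3k+4\log(2|\Ms|)+1$. There is a polyhedral norm $f$ with $f(z)\le C\sqrt{\log2n}\,\norm{z}_1$ and
\[
\E\sup_{v\in\Mm}\dist(g,\partial f(v))\le4\sqrt d .
\]
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:union} with $\eps=1$ to the subspaces $\R^\Omega$, each with weight $1/(2|\Ms|)$, together with the coordinate axes, each with weight $1/(2n)$. Average the resulting norm over all sign changes of the coordinates, and call the average $f_0$. By~\eqref{eq:convex}, its cost is at most $d$ on $\Mm$ and at most $C\log2n$ on the axes.

If $s(g)$ is the projection of $g$ onto $\partial f_0(x)$, then $f_0(x)=\E\ip{s(g)-g}{x}\le\sqrt{\Delta(f_0,x)}\,\norm{x}_2$. Applying this on the axes gives $f_0(z)\le C\sqrt{\log2n}\,\norm{z}_1$.

Let $Q$ be the dual unit ball of $f_0$. It is convex and invariant under sign changes, so it is closed under decreasing the absolute values of coordinates. Define
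\[
f(z)=\max_{s\in Q\cap\Z^n}\ip{s}{z}+\norm{z}_1 .
\]
This is a polyhedral norm, and $f(z)\le f_0(z)+\norm{z}_1$. We prove the remaining bound in three steps.

\emph{Step 1: Every fiber of $Q$ is close to $g$.} For $\Omega\in\Ms$, let $Q_\Omega=\{s_\Omega:s\in Q\}$. For $a\in Q_\Omega$, put
\[
Q(\Omega,a)=\{s\in Q:s_\Omega=a\},\qquad\psi(a)=\E\dist(g,Q(\Omega,a))^2 .
\]
The function $\psi$ is convex because $Q$ is convex. It is lower semicontinuous by compactness of $Q$ and Fatou's lemma.

Suppose that $a$ is an exposed point of $Q_\Omega$, that is, the unique maximizer of $\ip{\cdot}{x}$ for some $x\in\R^\Omega$. Then $Q(\Omega,a)=\partial f_0(x)$, and so $\psi(a)\le d$. A compact convex set is the closed convex hull of its exposed points~\cite[Theorem~18.7]{Rockafellar}. Therefore $\psi(a)\le d$ for all $a\in Q_\Omega$.

\emph{Step 2: There are few integer fibers.} For $a\in Q_\Omega$ we have $\norm{a}_2^2\le\E\norm{g_\Omega-a}_2^2\le\psi(a)\le d$. So the number of integer points in $Q_\Omega$ is at most $e^d(\sum_{i\in\Z}e^{-i^2})^k\le2^ke^d$. In total there are at most $|\Ms|2^ke^d\le e^{2d}$ pairs $(\Omega,a)$ with $a\in Q_\Omega\cap\Z^n$. By Fact~\ref{fact:conc}, the maximum over these pairs satisfies
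\begin{equation}\label{eq:fibers}
\E\max_{(\Omega,a)}\dist(g,Q(\Omega,a))\le3\sqrt d .
\end{equation}

\emph{Step 3: Every subdifferential contains a shifted integer fiber.} Let $v\in\R^\Omega$. Choose $s^0\in Q\cap\Z^n$ to maximize $\ip{s^0}{v}$, and put $a=s^0_\Omega$. Take any $s\in Q(\Omega,a)$, and let $[s]$ be $s$ with every coordinate rounded towards zero. Then $[s]\in Q\cap\Z^n$ and $[s]_\Omega=a$. So $[s]$ is a subgradient at $v$ of the first term of $f$.

The vector $s-[s]$ vanishes on $\Omega$ and has entries in $[-1,1]$. With $\sign(0)=0$, it follows that $s-[s]+\sign(v)$ is a subgradient of the $\ell_1$-norm at $v$. Hence
\[
Q(\Omega,a)+\sign(v)\subseteq\partial f(v).
\]
Since $\norm{\sign(v)}_2\le\sqrt k\le\sqrt d$, the lemma follows from~\eqref{eq:fibers}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $f$ and $d=\Theta(\ell)$ from Lemma~\ref{lem:uniform}. Let $H$ be the set of unit vectors $u$ for which some $v\in\Mm$ satisfies $\ip{s}{u}\le\sqrt d$ for all $s\in\partial f(v)$. For such $u$ and $v$ we have $\ip{g}{u}\le\dist(g,\partial f(v))+\sqrt d$, so $\omega(H)\le5\sqrt d$. By Fact~\ref{fact:gordon}, with probability at least $1-e^{-t}$ we have $\norm{Au}_2\ge1/3$ on $H$. Assume this event.

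Let $x$ be arbitrary, let $v=x_\Omega$ with $\Omega\in\Ms$, and put $u=\xhat-x$. Since $f(\xhat)\le f(x)$,
\[
f(v+u)\le f(\xhat)+f(x-v)\le f(v)+2f(x-v).
\]
So $\ip{s}{u}\le2f(x-v)$ for all $s\in\partial f(v)$. If $\norm{u}_2>2f(x-v)/\sqrt d$, then $u/\norm{u}_2\in H$, and therefore $\norm{u}_2\le3\norm{Au}_2\le6\nu$. In either case $\norm{u}_2\le6\nu+2f(x-v)/\sqrt d$. The upper bound on $f$ completes the proof.
\end{proof}

\section{Sparse and Low-Rank Matrices}\label{sec:curved}

The proof of Lemma~\ref{lem:average} used subspaces to enlarge the cells to non-overlapping cylinders. If each piece of a model already has a suitable regularizer, we can enlarge the cells by its subdifferentials instead.

\begin{definition}[Regular cone]
A symmetric cone $\Sigma$ is \emph{$k$-regular} if there is a convex function $\phi$ and, for each $x\in\Sigma$, a subspace $T_x$, a vector $t_x\in T_x$, and a closed symmetric convex set $K_x\subseteq T_x^\perp$ such that:
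\begin{enumerate}
\item[(i)] $\dim T_x\le k$, $\norm{t_x}_2^2\le k$, and $\gamma_{T_x^\perp}(K_x)\ge1/2$;
\item[(ii)] $t_x+K_x\subseteq\partial\phi(x)$;
\item[(iii)] $\E\sup_{x\in\Sigma}\dist(g,K_x)^2\le k$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:curved}
Let $k\ge1$, and let $\Sigma_1,\dots,\Sigma_L$ be $k$-regular. There is a norm $f$ with $\Delta(f,x)\le C(k+\log L)$ for all $x\in\bigcup_j\Sigma_j$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:minimax}, it suffices to bound the average cost for a finite labeled set $X$ and a prior $\pi$. Let $\phi_j$ be the function associated with $\Sigma_j$, and take $T_x,t_x,K_x$ from the cone $\Sigma_{j(x)}$. Put $R=\sqrt k+\sqrt{2\log2L}$ and
\[
G=\{s:\dist(s,K_x)\le R\text{ for all }x\in X\}.
\]
This set is closed and convex. By (iii), Fact~\ref{fact:conc}, and a union bound over the labels, $\gamma(G)\ge1/2$.

Apply Fact~\ref{fact:cells} to $\gamma$ conditioned on $G$, and let $f$ be the potential. The sets $D_x=C_x\cap G$ lie in $\partial f(x)$ and satisfy $\gamma(D_x)\ge\pi_x/2$. By (ii), the convex set
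\[
D'_x=D_x+2t_x+2K_x
\]
lies in $\partial(f+2\phi_{j(x)})(x)$. Subdifferentials of one convex function at distinct points are separated by a hyperplane. So the numbers $q_x=\gamma(D'_x)$ satisfy~\eqref{eq:disjoint}.

Next we bound $q_x$ from below. Write $T=T_x$, and let $a=P_Ts$ with $s\in D_x$. Since $s\in G$, we have $\norm{a}_2\le R$, and $P_{T^\perp}s\in z+K_x$ for some $z\in T^\perp$ with $\norm{z}_2\le R$. The slice of $D'_x$ above $a+2t_x$ contains $P_{T^\perp}s+2K_x$, and hence contains $z+K_x$. By symmetry of $K_x$,
\[
\gamma_{T^\perp}(z+K_x)=e^{-\norm{z}_2^2/2}\int_{K_x}\cosh\ip{z}{u}\,d\gamma_{T^\perp}(u)\ge\tfrac12e^{-R^2/2}.
\]
Also $\norm{a+2t_x}_2\le3R$, so the density of $\gamma_T$ at $a+2t_x$ is at least $e^{-9R^2/2}$ times its density at $a$. Fubini's theorem gives $q_x\ge\frac12e^{-5R^2}\gamma_T(P_TD_x)$.

Now apply Lemma~\ref{lem:cell} to $D_x$ and $T$. We have
\[
I\le\log\frac{\gamma_T(P_TD_x)}{\gamma(D_x)}\le5R^2+\log\frac{4q_x}{\pi_x},
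\]
and therefore $\Delta(f,x)\le k+11R^2+2\log(4q_x/\pi_x)$. By Jensen's inequality and~\eqref{eq:disjoint}, the average of the last term is at most $2\log4L$.
\end{proof}

\begin{corollary}
Let $1\le r\le b\le N$. There is a norm on $N\times N$ matrices with the following property. For each matrix $x$ of rank at most $r$ with at most $b$ nonzero rows and $b$ nonzero columns, the program~\eqref{eq:program} has Frobenius error at most $6\nu$ with probability at least $1-e^{-t}$, given $m\ge C(rb+b\log(eN/b)+t)$ Gaussian measurements.
\end{corollary}
\begin{proof}
Fix one of the $L=\binom Nb^2$ blocks of size $b\times b$. We show that the matrices of rank at most $r$ supported on it form an $O(rb)$-regular cone. Let $\lambda=4\sqrt b$. Let $\phi$ equal $\lambda$ times the nuclear norm on matrices supported on the block, and $+\infty$ elsewhere.

For $x$ with compact singular value decomposition $USV^T$, let $T_x$ consist of the matrices $UY^T+Y'V^T$ that are supported on the block. Put $t_x=\lambda UV^T$. Let $K_x$ consist of the matrices in $T_x^\perp$ whose restriction to the block has operator norm at most $\lambda$. Property (ii) is the standard formula for the subdifferential of the nuclear norm.

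Let $Z$ be the operator norm of the restriction of $g$ to the block, so that $\E Z\le2\sqrt b$. On the block, projection onto $T_x^\perp$ does not increase the operator norm. So (i) follows from $\dim T_x\le2rb$, from $\norm{t_x}_2^2\le16rb$, and from Markov's inequality. Finally, truncating singular values at $\lambda$ gives, for all $x$ at once,
\[
\dist(g,K_x)^2\le2rZ^2+b\max(Z-\lambda,0)^2 .
\]
The right side has expectation $O(rb)$ by Fact~\ref{fact:conc}, which proves (iii). Now use Theorem~\ref{thm:curved} and the proof of Corollary~\ref{cor:recovery}.
\end{proof}

\section{Case Study: Trees and the CEMD Model}\label{sec:cemd}

We now give an efficient convex program for two standard models. Consider a rooted tree whose leaves are the $n$ coordinates. Suppose that each node has at most four children, and that each root-to-leaf path has at most $D$ nodes. For $S\subseteq[n]$, let $F(S)$ be the number of nodes in the union of the paths from the root to the leaves in $S$. The function $F$ is monotone and submodular. We define the \emph{tree model} $\Ts_K=\{S:F(S)\le K\}$.

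A rooted subtree is determined by listing, in depth-first order, which children each of its nodes keeps. So $\log|\Ts_K|=O(K)$. The usual $k$-tree-sparse model on a balanced binary tree~\cite{BCDH} has a coordinate at every node. Attaching a new leaf to each node embeds it in $\Ts_{2k}$.

\subsection{An Explicit Norm}

Following~\cite{OB}, let
\[
Q=\{s:\norm{s_S}_2^2\le F(S)\text{ for all }S\},\qquad f(z)=\max_{s\in Q}\ip{s}{z}.
\]
Thus $s\in Q$ exactly when $(s_i^2)_i$ lies in the polymatroid $P=\{a\ge0:\sum_{i\in S}a_i\le F(S)\text{ for all }S\}$. The variational formula in~\cite{OB} (see also~\cite{MMP}) gives
\[
f(z)=\min\Bigl\{\frac12\sum_{\text{leaves }i}\frac{z_i^2}{\eta_i}+\frac12\sum_{\text{nodes }v}\eta_v\ :\ \eta_{\mathrm{parent}(v)}\ge\eta_v\ge0\Bigr\},
\]
where $0/0=0$. So~\eqref{eq:program} is a second-order cone program with $O(1)$ variables per node.

\begin{theorem}\label{thm:tree}
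Let $K\ge4D$, and let $A$ be any matrix with the $(1/48,\Ts_{2K})$-model-RIP. If $\supp(x)\in\Ts_K$ and $\norm{e}_2\le\nu$, then every solution of~\eqref{eq:program} satisfies $\norm{\xhat-x}_2\le4\nu$.
\end{theorem}

By Fact~\ref{fact:rip}, $O(K)$ Gaussian measurements suffice. The proof uses two lemmas.

\begin{lemma}\label{lem:exchange}
If $\supp(x)\in\Ts_K$ and $f(x+u)\le f(x)$, then $f(u)\le\sqrt{5K}\norm{u}_2$.
\end{lemma}
\begin{proof}
Let $\Omega=\supp(x)$. Choose $s\in Q$ with $\ip{s}{u}=f(u)$, and choose $t\in Q\cap\R^\Omega$ with $\ip{t}{x}=f(x)$. Put $\bar a_i=t_i^2$ on $\Omega$ and $\bar a_i=s_i^2$ elsewhere. Increase $(t_i^2)_i$ to a maximal element $a$ of $\{a\in P:a\le\bar a\}$.

In a polymatroid, all maximal elements below a given vector have the same coordinate sum~\cite{Edmonds}. The entrywise square of $s_{\Omega^c}$ lies in $P$ and below $\bar a$, so $\sum_ia_i\ge\norm{s_{\Omega^c}}_2^2$. Hence
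\[
\sum_{i\notin\Omega}(s_i^2-a_i)\le\norm{t}_2^2\le K .
\]
Define $s'$ by $s'_i=t_i$ on $\Omega$ and $s'_i=\sign(s_i)\sqrt{a_i}$ elsewhere. Then $s'\in\partial f(x)$, so $\ip{s'}{u}\le0$. The coordinates in $\Omega$ contribute at most $4K$ to $\norm{s-s'}_2^2$. The others contribute at most $K$, because $(|s_i|-\sqrt{a_i})^2\le s_i^2-a_i$. Therefore $f(u)\le\ip{s-s'}{u}\le\sqrt{5K}\norm{u}_2$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $K\ge4D$. Every $u\in\R^n$ is a finite sum of vectors $u^j$ with $\supp(u^j)\in\Ts_K$ and
\[
\sum_j\norm{u^j}_2\le\sqrt2\norm{u}_2+2f(u)/\sqrt K .
\]
\end{lemma}
\begin{proof}
By duality, it suffices to bound $\ip{v}{u}$ by the right side whenever $\norm{v_S}_2\le1$ for all $S\in\Ts_K$. Fix such a $v$.

Given any set $S$, scan its leaves from left to right and cut them greedily into pieces in $\Ts_K$. The subtree of each piece except the last has more than $K-D$ nodes. The nodes that it shares with earlier pieces lie on the path to its first leaf. So each such piece contributes at least $K-2D\ge K/2$ new nodes. Counting the pieces gives
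\[
\norm{v_S}_2^2\le1+2F(S)/K\qquad\text{for all }S .
\]

Let $S_0$ maximize $\norm{v_S}_2^2-4F(S)/K$. The maximum is nonnegative, so $F(S_0)\le K/2$, and thus $\norm{v_{S_0}}_2^2\le2$. By maximality and subadditivity of $F$, every $S$ disjoint from $S_0$ satisfies $\norm{v_S}_2^2\le4F(S)/K$. This means that $v-v_{S_0}\in(2/\sqrt K)Q$. The bound on $\ip{v}{u}$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Let $u=\xhat-x$. The two lemmas give $u=\sum_ju^j$ with $\sum_j\norm{u^j}_2\le(\sqrt2+2\sqrt5)\norm{u}_2\le6\norm{u}_2$. Any two of the $u^j$ are supported on a common set in $\Ts_{2K}$. So the model-RIP gives $|\ip{Au^i}{Au^j}-\ip{u^i}{u^j}|\le\norm{u^i}_2\norm{u^j}_2/48$. Summing over $i$ and $j$, we get $\norm{Au}_2^2\ge(1-36/48)\norm{u}_2^2$. Hence $\norm{u}_2\le2\norm{Au}_2\le4\nu$.
\end{proof}

\subsection{Compressive Sensing Recovery for the CEMD Model}

\begin{definition}[CEMD model; see~\cite{HIS}]
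View the coordinates as an $h\times w$ grid with $n=hw$. A support belongs to $\Ms_{k,B}$ if it is the union of $k/w$ disjoint paths, each with one entry per column, whose vertical movements between consecutive columns add up to at most $B$.
\end{definition}

\begin{corollary}
Let $n\ge2$. There is a second-order cone program of polynomial size with the following property. Given
\[
m=O\bigl(k\log(2+B/k)+(k/w)\log n+t\bigr)
\]
Gaussian measurements, with probability at least $1-e^{-t}$ it recovers all signals in the CEMD model with error at most $4\nu$.
\end{corollary}
\begin{proof}
We use a quadtree, as is common for the Earth Mover Distance~\cite{IP}. We may assume that $B\le kh$. Let $\beta$ be the smallest power of two that is at least $\max(1,B/k)$. The lowest $\log_2\beta$ levels of the tree consist of the dyadic rectangles of size $2^i\times1$ with $2^i<\beta$. The remaining levels consist of the dyadic rectangles of size $2^j\beta\times2^j$ for $0\le j\le\lceil\log_2n\rceil$. Each node has at most four children, and $D=O(\log n)$.

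Let $\Omega\in\Ms_{k,B}$. Each of the lowest levels contributes at most $k$ to $F(\Omega)$. The rectangles of width $2^j$ form at most $1+w/2^j$ vertical strips. A path with vertical movement $B'$ inside a strip meets at most $2+B'/(2^j\beta)$ of its rectangles. So this level contributes at most
\[
\frac{2k}{w}\Bigl(1+\frac{w}{2^j}\Bigr)+\frac{B}{2^j\beta}\le\frac{2k}{w}+\frac{3k}{2^j}.
\]
In total, $F(\Omega)\le k\log_2\beta+6k+O((k/w)\log n)$. Now apply Theorem~\ref{thm:tree} and Fact~\ref{fact:rip}.
\end{proof}

Under the assumption $w=\Omega(\log h)$ made in~\cite{HIS}, the bound is $O(k)$ for $B=O(k)$. This removes the factor $\log\log(k/w)$ in that paper. The factor was previously removed by designing better head-approximation oracles (see~\cite{HJLW}); the decoder above needs no projection oracle.

\section{Conclusions}

We have shown that every finite union of subspaces has a norm that attains the counting bound. For structured sparsity models the guarantee holds uniformly over all signals, and the counting bound is optimal for each model. The known failures of convex relaxations on these models are therefore failures of particular norms.

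Three questions remain. Our uniform guarantee relies on coordinate structure, and we do not know whether it holds for all unions of subspaces. We also do not know whether Theorem~\ref{thm:curved} extends to all semi-algebraic cones of low dimension and degree. Finally, it would be valuable to characterize the models whose sample-optimal norms can be evaluated in polynomial time.

\end{document}
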